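# Pure infiniteness and a trichotomy for C\*-algebras of labelled graphs and local homeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bates and Pask gave sufficient conditions for a labelled graph C\*-algebra to be simple and purely infinite. We give a necessary and sufficient condition for pure infiniteness, without assuming simplicity. We also show that every simple labelled graph C\*-algebra is AF, or stably isomorphic to the crossed product of a Cantor minimal system, or purely infinite. More generally, the C\*-algebra of a partial local homeomorphism of a finite-dimensional space absorbs $\mathcal O_\infty$ exactly when no subsystem has an invariant measure. In any dimension, a simple algebra of this kind is stably finite or purely infinite.

## 1. Introduction

### Previous results

Bates and Pask [BP, Theorems 6.4 and 6.9] gave the following criterion. A labelled graph algebra is simple if the labelled space is cofinal and disagreeable. It is also purely infinite if every vertex connects to a repeatable path. Cofinality must be replaced here by the strong cofinality of Jeong and Kim [JK]. Simplicity has since been characterised [COP, JP1]. On pure infiniteness and structure, the best results I know are these.

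* Jeong, Kang and Park [JKP] weakened the sufficient condition. For strongly disagreeable spaces they proved that the algebra is purely infinite if and only if all nonzero $p_A$ are properly infinite. Katsura [Ka, IV] gave a sufficient condition for topological graphs.
* Jeong, Kang, Kim and Park [JKKP] found simple labelled graph algebras that are neither AF nor purely infinite, namely crossed products of minimal subshifts. Jeong and Park [JP2] characterised finiteness over finite alphabets.
* Carlsen and Thomsen [CT] proved pure infiniteness for minimal, surjective, non-injective local homeomorphisms of compact finite-dimensional spaces. Geffen, Hua and Kranz [GHK] proved dynamical comparison under the same hypotheses, and asked whether their results hold in infinite dimension.
* For general étale groupoids there are dichotomy theorems that assume a form of unperforation of the type semigroup [BL, RS, KMP]. Unperforation is known for graphs [AMP] and self-similar graphs [KMP].

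### New results

A *system* $(X,\sigma)$ consists of a nonempty second countable locally compact Hausdorff space $X$ and a local homeomorphism $\sigma$ from an open set $\operatorname{dom}\sigma\subseteq X$ to $X$. Its Deaconu–Renault groupoid and C\*-algebra are
$$G=\{(x,k-l,y):\sigma^kx=\sigma^ly\},\qquad \mathfrak A=C^*(G).$$
Orbits, invariance and minimality refer to $G$. An *invariant measure* is a nonzero $G$-invariant Radon measure.

The algebra of every countable weakly left-resolving normal labelled space has this form, with $\dim X=0$ [BCM]. The algebra of every second countable topological graph also has this form [KL].

A *loop* is a nonempty compact open set $P\subseteq\operatorname{dom}\sigma$ with $P\subseteq\sigma(P)$. It is *rigid* if $\sigma$ restricts to a bijection $P\to P$, and *proper* otherwise.

**Theorem A.** *Suppose $\dim X=0$ and $\mathfrak A$ is simple. Exactly one of the following holds.*

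1. *There is no loop, and $\mathfrak A$ is AF.*
2. *There is a rigid loop $P$. Then $(P,\sigma)$ is a Cantor minimal system and $\mathfrak A$ is stably isomorphic to $C(P)\rtimes\mathbb Z$.*
3. *There is a proper loop, and $\mathfrak A$ is purely infinite.*

**Theorem B.** *Suppose $\dim X<\infty$. The following are equivalent.*

1. *$\mathfrak A\cong\mathfrak A\otimes\mathcal O_\infty$.*
2. *$\mathfrak A$ is purely infinite in the sense of Kirchberg and Rørdam.*
3. *No locally closed invariant subset of $X$ carries an invariant measure.*

*If $\dim X=0$, they are also equivalent to:*

4. *For every nonempty locally closed invariant set $Z$, the system $(Z,\sigma|_Z)$ has a proper loop.*

**Theorem C.** *Let $(X,\sigma)$ be minimal, of any dimension. If it has an invariant measure, $\mathfrak A$ is stably finite. Otherwise $\mathfrak A$ is simple and purely infinite. In particular, a simple algebra of a second countable topological graph is stably finite or purely infinite.*

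If $X$ is compact and $\sigma:X\to X$ is minimal, surjective and non-injective, then $X$ is a proper loop, and there is no invariant measure (see Section 2). So Theorem C answers the C\*-algebraic part of the question in [GHK]. I do not prove dynamical comparison or Theorem B in infinite dimension.

The main tool for Theorems A and B is the following.

**Theorem D.** *The type semigroup of every zero-dimensional system is unperforated and separative.*

In the setting of [BP] the criteria can be read off from the labelled space. Let $(E,\mathcal L,\mathcal B)$ be weakly left-resolving and set-finite, with no sinks. Assume that the alphabet and $\mathcal B$ are countable, and that $\mathcal B$ is closed under relative complements. For the spaces of [BP] one takes $\mathcal B$ to be the finite unions of generalised vertices, as in [JK, JKP].

Call a nonempty $A\in\mathcal B$ a *loop* if
$$A\subseteq\bigcup_a r(A,a),$$
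where $a$ runs over the alphabet. Call it *rigid* if $A$ is the disjoint union of the sets $r(A,a)$, and *proper* otherwise. An ideal $H$ of $\mathcal B$ is *hereditary saturated* if $A\in H$ exactly when $r(A,a)\in H$ for all $a$.

**Corollary E.** *For such a labelled space:*

1. *Theorem A holds for $C^*(E,\mathcal L,\mathcal B)$ with loops taken in $\mathcal B$.*
2. *The algebra is simple and purely infinite if and only if $\mathcal B$ has a proper loop and no nontrivial hereditary saturated ideal.*
3. *The algebra is purely infinite if and only if, for all hereditary saturated $H\subsetneq H'$, some element of $H'$ is a proper loop in $\mathcal B/H$.*

## 2. Preliminaries

The groupoid $G$ is Hausdorff, étale and amenable. It has a base of bisections
$$\{(x,k-l,y):x\in U,\ y\in V,\ \sigma^kx=\sigma^ly\}$$
with $\sigma^k|_U$ and $\sigma^l|_V$ injective. A *translation* is the homeomorphism $s(B)\to r(B)$ defined by an open bisection $B$. For $C\subseteq G$ and $S\subseteq X$ put $C\cdot S=r(C\cap s^{-1}S)$ and $[S]=G\cdot S$. For $f\in C_c(\operatorname{dom}\sigma)$ put
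$$\sigma_*f(x)=\sum_{\sigma y=x}f(y).$$
A nonzero Radon measure $\mu$ is invariant if and only if $\int\sigma_*f\,d\mu=\int f\,d\mu$ for all such $f$. We write $\precsim$ for Cuntz subequivalence.

We use the following standard facts; see [Si] for background.

* $\mathfrak A$ is nuclear, satisfies the UCT, and has a faithful conditional expectation $\mathbb E$ onto $C_0(X)$.
* For open invariant $W$, the algebra $C^*(G|_W)$ is an ideal with quotient $C^*(G|_{X\setminus W})$.
* If $U$ is open, $C^*(G|_U)$ is stably isomorphic to $C^*(G|_{[U]})$, and invariant measures for $G|_U$ extend uniquely to $[U]$.
* An invariant measure $\mu$ gives a densely defined lower semicontinuous trace $\mu\circ\mathbb E$. It is faithful if $\mu$ has full support.
* $\mathfrak A$ is simple if and only if $G$ is minimal and effective. In that case each nonzero positive element Cuntz dominates a nonzero positive element of $C_0(X)$.

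If $P$ is a rigid loop, then $G|_P=P\rtimes\mathbb Z$, so $[P]$ carries an invariant measure. If $P$ is a proper loop, then $\sigma_*1_P-1_P$ is continuous, nonnegative and nonzero, so no invariant measure has full support.

We say that *orbits are perfect* if each open set meets each orbit in an empty or infinite set. If this fails, some orbit has an isolated point and hence is discrete. That orbit is locally closed, and counting measure on it is invariant. Thus **condition B(3) implies that orbits are perfect**.

**Lemma 2.1.** *Let $C\subseteq G\setminus X$ be compact. Then $\operatorname{Fix}C=\{s(\gamma):\gamma\in C,\ r(\gamma)=s(\gamma)\}$ is compact and meets each orbit in a finite set. Hence $G$ is effective if orbits are perfect.*

*Proof.* Compactness is clear. Cover $C$ by finitely many basic bisections. If a non-unit $(x,k-l,x)$ lies in one of them, then $k\ne l$, so $\sigma^kx$ is periodic. Within this bisection $\sigma^kx$ determines $x$. An orbit contains at most one periodic cycle, which gives finiteness. If orbits are perfect, $\operatorname{Fix}C$ therefore has empty interior. ∎

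## 3. Unperforation

In this section $X$ is zero-dimensional, and second countability is not needed.

For $f,g\in C_c(X,\mathbb N)$ write $f\sim g$ if $f=\sum_i1_{P_i}$ and $g=\sum_i1_{\theta_iP_i}$ for finitely many compact open sets $P_i$ and translations $\theta_i$ defined on them. The *type semigroup* is $C_c(X,\mathbb N)/{\sim}$. Write $f\lesssim g$ if $f\sim g_0\le g$ for some $g_0$, and put $[f]=[\operatorname{supp}f]$.

We have $u\sim\sigma_*u$ for $u\in C_c(\operatorname{dom}\sigma,\mathbb N)$. If $f\sim g$, then $[f]=[g]$ and
$$f-g=\psi-\sigma_*\psi\quad\text{for some }\psi\in C_c([f]\cap[g]\cap\operatorname{dom}\sigma,\ \mathbb Z).\tag{1}$$
To see this, reduce to basic bisections and use $1_P-\sigma_*^k1_P=(1-\sigma_*)\sum_{i<k}\sigma_*^i1_P$. We shall prove the converse.

**Lemma 3.1.** *Let $f,t,u\in C_c(X,\mathbb N)$ satisfy $\operatorname{supp}u\subseteq[f]\cap\operatorname{dom}\sigma$ and*
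$$f+\sigma_*u=t+u.\tag{2}$$
*Then $f\sim t$.*

*Proof.* Let $Y$ be the compact set of points whose forward orbit stays in $\operatorname{supp}u$ forever. Then $\sigma Y\subseteq Y$.

*Step 1: we may assume that the forward orbit of each point of $Y$ meets $\operatorname{supp}f$.*

Consider the open sets
$$O_L=\bigcup_{l\ge0}\sigma^{-l}\sigma^L(\operatorname{supp}f\cap\operatorname{dom}\sigma^L).$$
They cover $Y$, and $O_L\cap Y$ increases with $L$. By compactness there are $L$ and a compact open $B\subseteq\operatorname{supp}f\cap\operatorname{dom}\sigma^L$ with $Y\subseteq\bigcup_l\sigma^{-l}\sigma^LB$.

Given $w\in C_c(\operatorname{dom}\sigma,\mathbb N)$ with $w\le f$, put $w_1=\min(w,u)$ and $w_2=w-w_1$. By (2), $w_2\le(f-u)_+\le t$. The functions
$$f'=f-w+\sigma_*w,\qquad t'=t-w_2+\sigma_*w_2,\qquad u'=u-w_1$$
again satisfy (2), with $f'\sim f$, $t'\sim t$ and $0\le u'\le u$. Apply this successively with $w=\sigma_*^i1_B$ for $i=0,\dots,L-1$. The final $f$ dominates $\sigma_*^L1_B$, and $Y$ can only shrink.

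*Step 2: stacking.*

For $h\in C_c(X,\mathbb N)$ let $X_h=\{(x,i):1\le i\le h(x)\}$, and call $i$ the height. Partition $\operatorname{supp}u$ into compact open sets $P_1,\dots,P_m$ on which $\sigma$ is injective. Define $\Phi:X_f\sqcup X_u\to X_{t+u}$ by $\Phi(x,i)=(x,i)$ on $X_f$, and on $X_u$ by
$$\Phi(y,i)=\Big(\sigma y,\ i+f(\sigma y)+\sum_{j'<j}\sigma_*(u1_{P_{j'}})(\sigma y)\Big)\qquad(y\in P_j).$$
By (2), $\Phi$ is a homeomorphism. Regard $X_u$ as a subset of $X_{t+u}$. Its complement has $t(x)$ points over $x$.

On $X_u$ the map $\Phi$ never lowers the height, and it raises the height whenever $f(\sigma y)>0$. A point whose iterates all stay in $X_u$ lies over $Y$, so by Step 1 its height would be unbounded. Hence there is no such point. By compactness, the time a point can stay in $X_u$ is bounded.

Put $S_0=\Phi(X_f)$ and $S_{n+1}=\Phi(S_n\cap X_u)$. Tracing points backwards under $\Phi$ shows that finitely many of these compact open sets partition $X_{t+u}$. Let $u_n(x)$ and $t_n(x)$ count the points over $x$ in $S_n\cap X_u$ and $S_n\setminus X_u$ respectively. Then $f=t_0+u_0$ and $u_n\sim\sigma_*u_n=t_{n+1}+u_{n+1}$. So $f\sim\sum_nt_n=t$. ∎

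**Proposition 3.2.** *We have $f\sim g$ if and only if (1) holds.*

*Proof.* Assume (1). Let $u=\psi_+$ and $v=\psi_-$, and put
$$t=f+\sigma_*u-u=g+\sigma_*v-v.$$
At each point $u$ or $v$ vanishes, so $t\ge0$. Lemma 3.1 gives $f\sim t\sim g$. ∎

*Proof of Theorem D.* Suppose $nf\lesssim ng$ with $n\geq1$. We show that $f\lesssim g$. We have $[f]\subseteq[g]$. Apply (1) to $nf\sim g_0\le ng$ and divide by $n$. This gives a locally constant rational function $\varphi$, compactly supported in $[f]\cap\operatorname{dom}\sigma$, with
$$f-g+\sigma_*\varphi\le\varphi.$$
Put $\chi=\lfloor\varphi\rfloor$. The function $f-g+\sigma_*\chi$ is integer valued and at most $\varphi$, so it is at most $\chi$. Thus $(f+k)-g=\chi-\sigma_*\chi$ for some $k\in C_c(X,\mathbb N)$. Proposition 3.2 gives $f+k\sim g$.

For separativity, suppose $2f\sim f+g\sim2g$. Then $[f]=[g]$, and (1) for the pair $2f,\,f+g$ is (1) for the pair $f,g$. So $f\sim g$. ∎

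## 4. Markers and thin sets

Throughout this section $\dim X\le d<\infty$ and orbits are perfect. The methods adapt the general position and marker arguments of Krieger, Lindenstrauss, Gutman and Szabó. Their use for pure infiniteness follows [GHK], where the groupoid is minimal.

Call a compact set *thin* if it meets the orbits in sets of bounded cardinality. Thinness passes to closed subsets, finite unions, and images under translations defined on the set. If $U$ is open and $T$ is thin, then $[U\setminus T]=[U]$.

**Lemma 4.1.** *The relatively compact open sets with thin boundary form a base of $X$.*

*Proof.* Consider a compact set $D$ and translations $\theta_0,\dots,\theta_d$ defined on $D$, with the sets $\theta_iD$ pairwise disjoint. The set of $F\in C_b(X,\mathbb R)$ for which $(F\circ\theta_i)_i:D\to\mathbb R^{d+1}$ has no zero is open. It is also dense. Indeed, a map from a compact metric space of dimension at most $d$ to $\mathbb R^{d+1}$ can be perturbed to avoid $0$ [HW, Chapter VI], and the perturbation extends from $\bigsqcup\theta_iD$ to $X$ by Tietze's theorem.

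Countably many such data account for all $(d+1)$-tuples of distinct points in a common orbit. By Baire's theorem, a dense set of functions $F$ has at most $d$ zeros on each orbit. Given $x\in U$ with $U$ open, choose such an $F$ close to a function that is $1$ at $x$ and $-1$ off a compact subset of $U$. Then $\{F>0\}$ is the required neighbourhood. ∎

**Lemma 4.2.** *Let $C\subseteq G$ be compact. For $i=1,2$ let $U_i$ be open and let $K_i\subseteq[U_i]$ be compact. There are disjoint open sets $V_i\subseteq U_i$ with $K_i\subseteq[V_i]$ such that every arrow of $C$ with both ends in $V_1\cup V_2$ is a unit.*

*Proof.* Call a set *$C$-independent* if no non-unit arrow of $C$ has both ends in it. We may assume $C=C^{-1}\subseteq G\setminus X$.

First consider a single pair $K\subseteq[U]$. By Lemma 2.1, $[U\setminus\operatorname{Fix}C]=[U]$. Each point outside $\operatorname{Fix}C$ has a $C$-independent neighbourhood. So there are $C$-independent open sets $O_1,\dots,O_m\subseteq U$ with thin boundaries and $K\subseteq[\bigcup O_j]$. Put
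$$W_j=O_j\setminus C\cdot\overline{W_1\cup\dots\cup W_{j-1}},\qquad W=\bigcup_jW_j.$$
Then $W$ is open and $C$-independent. If an orbit $\omega$ misses $W$, then
$$\omega\cap\overline{O_j}\subseteq\partial O_j\ \cup\ C\cdot\bigcup_{i<j}(\omega\cap\overline{O_i}).$$
By induction each $\omega\cap\overline{O_j}$ is finite, so $\omega$ misses every $O_j$. Hence $K\subseteq[W]$. Shrinking $W$, we get an open $V$ with $K\subseteq[V]$ whose closure is a compact $C$-independent subset of $U$.

Now consider two pairs. Let $C^+=C\cup X$, and let $M$ bound the cardinalities of the sets $C^+\cdot y$. Since orbits are perfect, there is a compact $D\subseteq G$ such that $D\cdot x$ contains more than $M$ points of $U_2$ for every $x\in K_2$. Choose $V_1$ as above, with $\overline{V_1}$ independent for the compact set $C\cup C^+DD^{-1}C^+$.

For $x\in K_2$, at most one point of $\overline{V_1}$ lies in $C^+D\cdot x$. So at most $M$ points of $D\cdot x$ lie in $C^+\cdot\overline{V_1}$. Therefore $K_2\subseteq[U_2\setminus C^+\cdot\overline{V_1}]$. Apply the first part to this open set to obtain $V_2$. ∎

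An *embedding* of a compact set $K$ in an open set $U$ consists of finitely many compact sets $K_j$ with union $K$, and translations $\theta_j$ that map the $K_j$ to pairwise disjoint subsets of $U$. Write $K\prec U$ if an embedding exists. In that case there are finitely many open bisections whose sources cover $K$ and whose ranges are disjoint subsets of $U$. In particular, a compact neighbourhood of $K$ also embeds in $U$.

**Lemma 4.3.** *If $T$ is thin, $U$ is open and $T\subseteq[U]$, then $T\prec U$.*

*Proof.* We use induction on $k=\dim T$, starting with the empty set. Suppose $T$ meets each orbit in at most $N$ points. Cover $T$ by relatively open sets $O_1,\dots,O_m$ such that each $\overline{O_j}$ is mapped to pairwise disjoint subsets of $U$ by translations $\theta_{j,1},\dots,\theta_{j,N}$. The union $R$ of all these images is thin.

We embed $T$ piece by piece, using the following operation. Suppose we are given a compact $Q\subseteq T$ and a finite relatively open cover $(Q_i)$ of $Q$. Since $Q$ has inductive dimension at most $k$, there is a compact $S\subseteq Q$ with $\dim S<k$ such that $Q\setminus S$ is a disjoint union of relatively open sets $Q_i'\subseteq Q_i$. Remove from $U$ the set $R$ and all images used so far. These sets are thin, so $[U]$ is unchanged. By induction, a compact neighbourhood of $S$ in $Q$ embeds in what remains of $U$. Removing its relative interior from $Q$ leaves *a disjoint union of compact sets, the $i$-th contained in $Q_i$*.

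Apply the operation to $T$ and $(O_j)$. This leaves disjoint compact sets $T_j\subseteq O_j$, which we treat in order. At stage $j$, the part $F$ of $R$ already used is compact, and it is the image of a subset of $T_1\cup\dots\cup T_{j-1}$ under a map that keeps each point in its orbit. So for $x\in T_j$, the set $F$ contains at most $N-1$ points of the orbit of $x$. The relatively open sets
$$\{x\in T_j:\theta_{j,i}x\notin F\},\qquad 1\le i\le N,$$
therefore cover $T_j$. Apply the operation to this cover, and map the $i$-th remaining compact set by $\theta_{j,i}$. These images are disjoint from each other and from $F$, and the stated property of $F$ persists. After stage $m$, all of $T$ is embedded. ∎

## 5. Proof of Theorem B

We use the following form of Tarski's theorem [OPR, Proposition 2.1]. Let $x,y$ lie in a commutative monoid with its algebraic preorder. Suppose $x\le my$ for some $m$, and $\nu(x)<1$ for every additive $[0,\infty]$-valued map $\nu$ with $\nu(y)=1$. Then $(n+1)x\le ny$ for some $n\geq1$.

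**Proposition 5.1.** *Assume $\dim X<\infty$ and B(3). If $K$ is compact, $U$ is open and $K\subseteq[U]$, then $K\prec U$.*

*Proof.* Orbits are perfect, so Lemma 4.2 gives disjoint open $V_1,V_2\subseteq U$ with $K\subseteq[V_i]$. Let $\mathcal R$ be the ring of relatively compact sets with thin boundary. By Lemma 4.1 there are open $P,Q\in\mathcal R$ with $Q\subseteq V_1$ and $K\subseteq P\subseteq\overline P\subseteq[Q]$.

Suppose $S\in\mathcal R$ and $\sigma$ is defined and injective near $\overline S$. Then $\sigma$ identifies the members of $\mathcal R$ inside $S$ with those inside $\sigma S$. These identifications glue to a partial local homeomorphism of the Stone space of $\mathcal R$. Its type semigroup consists of the $\mathbb N$-valued $\mathcal R$-simple functions modulo equidecomposition. Here the pieces lie in $\mathcal R$ and are moved by translations of $X$ defined on their closures. By Theorem D this semigroup is unperforated.

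If $S\in\mathcal R$ and $\overline S\subseteq[Q]$, then $1_S\lesssim m1_Q$ for some $m$. So an additive $\nu$ with $\nu(1_Q)=1$ is a finite-valued, finitely additive, invariant set function on such sets. Every function in $C_c([Q])$ is a uniform limit of $\mathcal R$-simple functions supported in a fixed compact subset of $[Q]$. Hence integration against $\nu$ is a positive invariant functional on $C_c([Q])$. It vanishes by B(3), so $\nu(1_P)=0$. Tarski's theorem and unperforation now give $1_P\lesssim1_Q$.

Thus $P=\bigsqcup_jP_j$ with $P_j\in\mathcal R$, and there are translations $\theta_j$ defined on $\overline{P_j}$ such that the $\theta_jP_j$ are disjoint subsets of $Q$. By Lemma 4.3, the thin set $K\cap\bigcup_j\partial P_j$ has a compact neighbourhood $N$ with $N\prec V_2$. The compact sets $(K\cap\overline{P_j})\setminus\operatorname{int}N$ lie in $P_j$, so $K\setminus\operatorname{int}N\prec V_1$. Hence $K\prec U$. ∎

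**(3)⇒(1).** We verify strong pure infiniteness, by a diagonalisation argument in the style of Kirchberg and Sierakowski [KS].

Let $h\in C_c(X)_+$, and let $V$ be open with $\operatorname{supp}h\subseteq[V]$. By Proposition 5.1 there are bisections $B_j$ whose sources cover $\operatorname{supp}h$ and whose ranges are disjoint in $V$. Take a subordinate partition of unity $(\rho_j)$ on $\operatorname{supp}h$, and let $v$ equal $(h\rho_j)^{1/2}\circ s$ on $B_j$ and $0$ elsewhere. Then
$$v\in C_c(G),\qquad v^*v=h,\qquad r(\operatorname{supp}v)\subseteq V.\tag{3}$$

Let $g\in C_0(X)_+$ and $\varepsilon>0$. Apply (3) to $h=(g-\varepsilon)_+$ and two disjoint open subsets of $\{g>0\}$ given by Lemma 4.2. This yields $h\oplus h\precsim g$. So each nonzero $g$ is properly infinite, and therefore dominates every positive element of the ideal it generates [KR1, Proposition 3.5].

Let $a\in\mathfrak A_+$ and $W=[\{\mathbb E(a)>0\}]$. The image of $a$ in $C^*(G|_{X\setminus W})$ has zero expectation, so it vanishes. Thus $a$ lies in $C^*(G|_W)$, the ideal generated by $\mathbb E(a)$. Consequently $a\precsim\mathbb E(a)$.

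Now let $a_1,a_2\in\mathfrak A_+$, $x\in\mathfrak A$ and $\varepsilon>0$. Choose $\delta>0$ and $c_i\in\mathfrak A$ with
$$\|c_i^*h_ic_i-a_i\|<\varepsilon/2,\qquad h_i=(\mathbb E(a_i)-2\delta)_+.$$
For $\eta>0$ choose $b_1,b_2\in C_c(G\setminus X)$ and $b\in C_c(G)$ with $\|a_i-\mathbb E(a_i)-b_i\|<\eta$ and $\|x-b\|<\eta$. Apply Lemma 4.2 with $K_i=\operatorname{supp}h_i$, $U_i=\{\mathbb E(a_i)>\delta\}$, and $C$ the union of the supports of $b_1,b_2,b$.

Take $v_i$ as in (3) for $h_i$ and $V_i$. Put $w_i=\mathbb E(a_i)^{-1/2}v_i$, which makes sense since $V_i\subseteq U_i$. Then
$$\|w_i\|^2\le\|h_i\|/\delta,\qquad w_i^*\mathbb E(a_i)w_i=h_i,\qquad w_i^*b_iw_i=0,\qquad w_2^*bw_1=0.$$
The norm bound does not depend on $\eta$. So for small $\eta$, the elements $d_i=w_ic_i$ satisfy
$$\|d_i^*a_id_i-a_i\|<\varepsilon,\qquad\|d_2^*xd_1\|<\varepsilon.$$
Thus $\mathfrak A$ is strongly purely infinite [KR2, Definition 5.1]. Separable nuclear strongly purely infinite algebras absorb $\mathcal O_\infty$ ([KR2, Theorem 8.6] and [TW, Section 3]).

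**(1)⇒(2)** is in [KR1].

**(2)⇒(3).** Pure infiniteness passes to ideals and quotients [KR1], hence to $C^*(G|_Z)$ for every locally closed invariant $Z$. If $\mu$ is an invariant measure on $Z$, choose $h\in C_c(Z)_+$ with $0<\mu\{h>0\}<\infty$. The dimension function of $\mu\circ\mathbb E$ shows that $h\oplus h\not\precsim h$, a contradiction.

**(4)⇒(3).** The support of an invariant measure on a locally closed invariant set is locally closed and invariant. By Section 2 it has no proper loop.

**(3)⇒(4), when $\dim X=0$.** Condition (3) passes to $Z$, so assume $Z=X$. Let $K$ be nonempty, compact and open. Since $[K]$ has no invariant measure, Tarski's theorem gives $(n+1)1_K\lesssim n1_K$ for some $n$. By (1) there is $\psi\in C_c([K]\cap\operatorname{dom}\sigma,\mathbb Z)$ with
$$f:=\sigma_*\psi-\psi\ge1_K.$$
If $\psi\le0$, Lemma 3.1 with $u=-\psi$ gives $f\sim0$, which is absurd. So $P=\{\psi>0\}$ is nonempty. Since $\sigma_*\psi\ge\psi$, each point of $P$ has a preimage in $P$, so $P$ is a loop. It is not rigid, by (3). ∎

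## 6. Proof of Theorem A

The system is minimal and effective, so invariant measures have full support. By Section 2, rigid and proper loops cannot both exist. A proper loop gives pure infiniteness by Theorem B.

If $P$ is a rigid loop, then $G|_P=P\rtimes\mathbb Z$ is minimal and effective. So $P$ is infinite, hence a Cantor set. Since $[P]=X$, case 2 follows.

Assume from now on that there is no loop. If some orbit is discrete, it equals $X$ by minimality, and $\mathfrak A$ is the algebra of compact operators on $\ell^2(X)$. So assume that orbits are perfect. By Theorem B there is an invariant measure.

Fix a nonempty compact open set $X_0$ and put $p=1_{X_0}$. It suffices to show that $p\mathfrak Ap$ is AF. Let $M$ be the set of invariant measures with $\mu(X_0)=1$, and put $|S|=\sup_{\mu\in M}\mu(S)$. By minimality, $|K|<\infty$ for compact $K$, the set $M$ is weak\* compact, and $\inf_{\mu\in M}\mu(U)>0$ for nonempty open $U$.

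### Step 1: null sets

*A compact set $F$ that meets each orbit in a finite set has compact open neighbourhoods $O$ with $|O|$ arbitrarily small.*

Let $F_n$ be the Borel set of $x\in F$ with $\#(F\cap[x])\le n$. For $\mu\in M$, invariance gives
$$\int_{F_n}\#(X_0\cap[x])\,d\mu(x)=\int_{X_0}\#(F_n\cap[y])\,d\mu(y)\le n.$$
The first integrand is infinite everywhere. So $\mu(F_n)=0$, and hence $\mu(F)=0$. Dini's theorem on $M$ gives the claim.

### Step 2: the invariant

The algebra $\mathfrak A$ is that of the topological graph with vertex space $X$, edge space $\operatorname{dom}\sigma$, domain map $\sigma$, and range map the inclusion [Ka, II, Section 10]. Katsura's exact sequence [Ka, I, Corollary 6.10] reads
$$0\to K_1(\mathfrak A)\to C_c(\operatorname{dom}\sigma,\mathbb Z)\xrightarrow{\,1-\sigma_*\,}C_c(X,\mathbb Z)\to K_0(\mathfrak A)\to0.$$
If $\psi=\sigma_*\psi\ne0$, then $\{\psi>0\}$ or $\{\psi<0\}$ is a loop. So $K_1(\mathfrak A)=0$.

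Let $H=K_0(\mathfrak A)$, and let $H^+$ be the image of $C_c(X,\mathbb N)$. Integration against an invariant measure shows that $H^+\cap-H^+=0$ and that nonzero elements of $C_c(X,\mathbb N)$ have nonzero image. By Proposition 3.2 and minimality, $H^+$ is therefore isomorphic to the type semigroup.

It follows that $(H,H^+)$ has the Riesz decomposition property, and it is unperforated by Theorem D. It is simple by minimality, and it is not cyclic because $X$ has no isolated points. Its states normalised at the class of $p$ are the elements of $M$. By the Effros–Handelman–Shen theorem, it is the dimension group of a simple unital infinite-dimensional AF algebra $\mathfrak B$, whose unit corresponds to $p$.

We record two standard properties of simple non-cyclic dimension groups [Ef], for $f,g\in C_c(X,\mathbb N)$.

* **(α)** If $\mu(f)<\mu(g)$ for all $\mu\in M$, then $f\lesssim g$.
* **(β)** For every $n\geq1$ we can write $f\sim ne+e'$ with $\sup_{\mu\in M}\mu(e')$ arbitrarily small.

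Let $\tau$ be a tracial state on $p\mathfrak Ap$. On $C(X_0)$ it is given by some $\mu\in M$. Let $B$ be a compact open bisection in $G|_{X_0}\setminus X_0$. By Lemma 2.1 and Step 1, $B$ splits into one piece whose source has arbitrarily small measure and finitely many pieces with disjoint source and range. Hence $\tau(1_B)=0$, and $\tau=\mu\circ\mathbb E$.

Thus $p\mathfrak Ap$ and $\mathfrak B$ have the same K-groups, class of the unit, trace simplex, and pairing of traces with $K_0$.

### Step 3: cutting forward orbits

*Let $L\subseteq\operatorname{dom}\sigma$ be compact open and let $\eta>0$. There is a compact open $D\subseteq L$ with $|D|<\eta$ such that no forward orbit stays in $L\setminus D$ forever.*

The construction resembles the forward-independent hitting sets of Borel combinatorics. Let $T=\sigma|_L$, regarded as a partial map, and choose $N$ with $|L|/N<\eta/2$. By Step 1, the set of $T$-periodic points of period at most $N$ has a compact open neighbourhood $O$ with $|O|<\eta/2$. Let $Y$ be the compact open set of points of $L\setminus O$ in the range of $T^N$.

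Call two points adjacent if one is the image of the other under some $T^k$ with $1\le k\le N$. Partition $Y$ into finitely many compact open sets containing no adjacent pair. Go through these sets in order, selecting the points that are not adjacent to a point already selected. This gives a compact open $D_0\subseteq Y$ with no adjacent pair, such that each point of $Y$ is equal or adjacent to a point of $D_0$.

The sets $T^{-k}D_0$ for $0\le k<N$ are disjoint subsets of $L$, and $T^k$ maps the $k$-th onto $D_0$. Hence $|T^ND_0|\le|D_0|\le|L|/N$. Put $D=L\cap(O\cup T^ND_0)$. If the forward orbit of $x$ stays in $L\setminus O$, then $T^Nx\in Y$ is equal or adjacent to a point of $D_0$. So that forward orbit meets $T^ND_0$, as required.

### Step 4: $\mathcal Z$-stability

We use [HO, Definition 2.1 and Theorem 4.1]. A simple separable unital nuclear algebra other than $\mathbb C$ is $\mathcal Z$-stable if it has the following property. For every $n$, every finite subset, every $\varepsilon>0$ and every nonzero positive $a$, there is a completely positive contractive order zero map $\phi$ from $M_n$ into the algebra such that:

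* $1-\phi(1)\precsim a$;
* the images of contractions commute with the finite subset up to $\varepsilon$.

We build $\phi$ from towers, in the spirit of [Ke].

The algebra $\mathfrak A$ is generated by the projections $1_P$ for compact open $P$, together with the partial isometries $s_P=1_{\{(x,1,\sigma x):x\in P\}}$ for those $P$ on which $\sigma$ is defined and injective. Fix finitely many generators, an integer $m\ge1$, and a nonzero positive $a\in p\mathfrak Ap$. Choose a nonempty compact open $U$ with $1_U\precsim a$.

Let $L$ be the union of the sets indexing the chosen $s_P$. Let $K$ be a compact open set containing $X_0$, $\sigma L$ and all the chosen sets $P$. The graph on $K$ with edges $\{x,\sigma x\}$, $x\in L$, has degrees bounded by some $\Delta$. Choose $\eta>0$ with
$$(2(\Delta+1)^m+1)\eta<\inf_{\mu\in M}\mu(U),$$
and take $D$ from Step 3. Using the graph distance, put
$$h(x)=\min\{1,\ \operatorname{dist}(x,D\cup\sigma D)/m\}\quad(x\in K),$$
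and let $h=0$ off $K$. Then $h$ is locally constant, and $|K\cap\{h<1\}|\le2(\Delta+1)^m\eta$.

Every $x\in K$ has a first iterate $\rho(x)$ in $R=K\setminus(L\setminus D)$. The number of steps needed is locally constant, hence bounded. So the fibres of $\rho$ are finite rooted trees, locally constant over $R$. We can therefore partition $R$ into compact open sets $R_j$, and $K$ into levels $\theta_{j,l}(R_j)$, such that:

* the $\theta_{j,l}$ are the inverse branches of $\rho$ over $R_j$, each a branch of some $\sigma^{-k}$;
* for each level in $L\setminus D$, we have $\sigma\theta_{j,l}=\theta_{j,l'}$ for some $l'$;
* $h$, $p$ and the indicators of all the chosen sets $P$ are constant on each level.

Let $w_{j,l}\in C_c(G)$ be the partial isometry implementing $\theta_{j,l}$. The elements $w_{j,l}w_{j,l'}^*$ span a finite-dimensional algebra $\mathcal F$. It contains $h$, $p$, the chosen $1_P$, and $s_{P\setminus D}$ for the chosen $s_P$.

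By (β), each $R_j$ contains $n$ disjoint equivalent compact open sets whose complement in $R_j$ is as small as we wish. These give a homomorphism $\pi_j:M_n\to1_{R_j}\mathfrak A1_{R_j}$. Put
$$\pi(x)=\sum_{j,l}w_{j,l}\pi_j(x)w_{j,l}^*.$$
This is a homomorphism whose range commutes with $\mathcal F$. We have $\pi(1)=1_{K'}$ for a compact open $K'\subseteq K$, and we can arrange $|K\setminus K'|<\eta$.

The map $\phi=h\pi(\cdot)$ is completely positive, contractive and of order zero. It commutes with $p$ and the chosen $1_P$. Since $h$ vanishes on $D\cup\sigma D$, we have $hs_{P\cap D}=s_{P\cap D}h=0$. So for $\|x\|\le1$,
$$\|[\phi(x),s_P]\|=\|\pi(x)[h,s_{P\setminus D}]\|\le1/m.$$
Moreover $p-p\phi(1)\le1_Q$, where $Q=(K\cap\{h<1\})\cup(K\setminus K')$. By (α) and the choice of $\eta$, we have $1_Q\lesssim1_U$. Hence $p-p\phi(1)\precsim a$.

A finite subset of $p\mathfrak Ap$ can be approximated by \*-polynomials in finitely many generators. For these generators and large $m$, the map $p\phi(\cdot)$ has the required properties. So $p\mathfrak Ap$ is $\mathcal Z$-stable.

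### Conclusion

Unital simple separable nuclear $\mathcal Z$-stable algebras satisfying the UCT are classified by their K-groups, the class of the unit, the trace simplex and the pairing (see [CGSTW, Theorem A] and the references there). The AF algebra $\mathfrak B$ belongs to this class. By Steps 2 and 4, $p\mathfrak Ap\cong\mathfrak B$. Hence $\mathfrak A$ is AF. ∎

## 7. Proof of Theorem C

An invariant measure has full support. It gives a faithful densely defined lower semicontinuous trace, so $\mathfrak A$ is stably finite.

Assume there is no invariant measure. By minimality B(3) holds, so orbits are perfect, and $\mathfrak A$ is simple by Lemma 2.1. We use the following observation.

**(∗)** *Suppose $x$ has a backward orbit $x=x_0,x_1,\dots$, with $\sigma x_{i+1}=x_i$, inside a compact set. Then for every nonempty open $V$ there is $n\ge1$ with $x\in\sigma^nV$.*

Indeed, by minimality the compact set is covered by finitely many sets $\sigma^{-l}\sigma^kV$, say with $l\le L$. Apply this to $x_{L+1}$ and iterate forwards.

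### Step 1: an open set covered by its image

Fix a nonzero $h\in C_c(X)_+$, and consider the cone
$$\mathcal C=C_c(X)_++(1-\sigma_*)C_c(\operatorname{dom}\sigma,\mathbb R).$$
By minimality and a partition of unity, for each $f\in C_c(X,\mathbb R)$ there is $\lambda$ with $\lambda h-f\in\mathcal C$. If $-h\notin\mathcal C$, the Hahn–Banach theorem gives a functional that is nonnegative on $\mathcal C$ and equal to $1$ at $h$. That would be an invariant measure. So $-h\in\mathcal C$, and there is $\varphi\in C_c(\operatorname{dom}\sigma,\mathbb R)$ with
$$\sigma_*\varphi-\varphi\ge h.$$

Suppose $\varphi\le0$. Then $u=-\varphi\geq0$ satisfies $u\ge h+\sigma_*u$. Let $Y$ be the compact set where $u$ attains its positive maximum. For $y\in Y$, the inequality shows that $\sigma y\in Y$, that $h(\sigma y)=0$, and that $u$ vanishes at all other preimages of $\sigma y$. The set $Y'=\bigcap_n\sigma^nY$ is nonempty and satisfies $\sigma Y'=Y'$.

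By (∗), some path $v,\sigma v,\dots,\sigma^nv$ with $h(v)>0$ ends in $Y'$. Since $u>0$ along this path, backward induction gives $v\in Y'$. Then $h(v)=0$, a contradiction.

So $P=\{\varphi>0\}$ is nonempty and open. Its closure is a compact subset of $\operatorname{dom}\sigma$, and $P\subseteq\sigma P$. Hence also $\overline P\subseteq\sigma\overline P$.

### Step 2: a branch point

Let $H=\bigcup_{n\ge0}\sigma^nP$, an open forward invariant set. By (∗), for every nonempty open $V$,
$$H\cup\overline P\subseteq\bigcup_{n\ge1}\sigma^nV.\tag{4}$$
In particular $\overline P\subseteq H$.

The limit points of a backward orbit in $\overline P$ form a nonempty compact set $Y\subseteq\overline P$ with $\sigma Y=Y$. Suppose $\sigma$ is injective on $H\cap\operatorname{dom}\sigma$. Then $Y$ is invariant for $G|_H$, and $\sigma|_Y$ is a homeomorphism. An invariant probability measure for this homeomorphism is invariant for $G|_H$ and extends to $[H]=X$, a contradiction.

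So there are distinct $z,z'\in H$ with $\sigma z=\sigma z'$. At most one of them is periodic, and we may assume that $z'$ is not. Then $z'$ is not in the forward orbit of $z$.

### Step 3: infinite positive elements

For open $U$, let $e_U\in C_0(X)_+$ be positive exactly on $U$. Let $V\subseteq H$ be nonempty and open, with $z\notin\overline V$.

By (4), $z'=\sigma^mv$ for some $v\in V$, and the path from $v$ to $z'$ avoids $z$. So there are open neighbourhoods $V'\subseteq V\cap\operatorname{dom}\sigma^{m+1}$ of $v$ and $O\subseteq H\cap\operatorname{dom}\sigma$ of $z$ such that
$$O\cap V=\emptyset,\qquad O\cap\sigma^iV'=\emptyset\quad(0\le i\le m),\qquad\sigma O\subseteq\sigma^{m+1}V'.$$

Each $x\in V\cup O$ is the end of a path of positive length that starts in $V$ and has no intermediate point in $V\cup O$. To see this, take any path given by (4). If it has intermediate points in $O$, replace the part up to the last such point by a path $v',\dots,\sigma^mv'$, with $v'\in V'$, that has the same next point. Then discard everything before the last visit to $V$ preceding the end.

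Let $g\in C_c(V\cup O)_+$ and $K=\operatorname{supp}g$. The set
$$\Omega=\{(y,n,\sigma^ny):y\in V,\ n\ge1,\ \sigma^iy\notin K\text{ for }0<i<n\}$$
is open in $G$, and we have just shown that $K\subseteq s(\Omega)$. Choose $\xi\in C_c(\Omega)$ such that $q(x)=\sum_{s(\gamma)=x}|\xi(\gamma)|^2$ is positive on $K$. Put $w=\xi\cdot((g/q)^{1/2}\circ s)$, where $g/q$ is taken to be $0$ off $K$.

Two arrows of $\Omega$ with the same range $y$ and with sources in $K$ are equal, because for both of them $n$ is the first positive time at which $y$ reaches $K$. Hence $w^*w=g$. Since $r(\operatorname{supp}w)\subseteq V$, we get $g\precsim e_V$.

As $g$ was arbitrary, $e_V\oplus e_O\precsim e_V$. Iterating gives $e_O^{\oplus k}\precsim e_V$ for all $k$. By simplicity, $e_V$ dominates every positive element of $\mathfrak A$.

Finally, each nonzero positive $a\in\mathfrak A$ dominates some $e_U$ with $U\neq\emptyset$. By minimality and the absence of isolated points, some open part of $U$ can be translated onto a set $V$ as above. So $a$ dominates every positive element. Since $\mathfrak A\ne\mathbb C$, it is purely infinite. ∎

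## 8. Proof of Corollary E

In the model of [BCM], $X$ is the spectrum of the algebra generated by the projections $s_\alpha p_As_\alpha^*$ with $A\subseteq r(\alpha)$. Let $Z(\alpha,A)$ be the support of such a projection, and let $Z(A)$ be the support of $p_A$. The map $A\mapsto Z(A)$ is an injective Boolean homomorphism.

Under our hypotheses, $\sigma$ is defined everywhere and maps $Z(a\alpha,A)$ homeomorphically onto $Z(\alpha,A)$. The Cuntz–Krieger relation says that $Z(A)=\bigsqcup_aZ(a,r(A,a))$. Hence
$$\sigma_*1_{Z(A)}=\sum_a1_{Z(r(A,a))}.$$
So $A$ is a rigid or proper loop exactly when $Z(A)$ is.

Every compact open $P\subseteq X$ is a finite union of sets $Z(\alpha,A)$ with a common length $|\alpha|=n$. Therefore $\sigma^nP=Z(A')$ for some $A'\in\mathcal B$. If $P$ is a loop, so is $\sigma^nP$. In a minimal system all loops have the same type, and part 1 follows.

Open invariant sets $W$ correspond to hereditary saturated ideals $H$ through
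$$H=\{A:Z(A)\subseteq W\},\qquad W=\bigcup_{A\in H}[Z(A)].$$
Indeed, an invariant set contains $Z(\alpha,A)$ exactly when it contains $Z(A)$. Conversely, if $Z(A)$ lies in the set built from $H$, compactness gives $r(A,\alpha)\in H$ for all words $\alpha$ of some fixed length, so $A\in H$.

The nonempty locally closed invariant sets are thus the differences $W'\setminus W$ arising from pairs $H\subsetneq H'$. A proper loop in $H'/H$ gives a proper loop in $W'\setminus W$. Conversely, if $\mathfrak A$ is purely infinite, Theorem B gives a loop in $W'\setminus W$. Some forward image of it is a loop $Z(A)\setminus W$ with $A\in H'$, and this loop is proper by B(3). This proves part 3.

Part 2 follows from part 3, since B(3) implies effectiveness by Lemma 2.1. ∎

**Example.** The hypothesis of [BP] provides one word $\alpha$ with $[w]_\ell\subseteq r([w]_\ell,\alpha)$. This is not necessary for pure infiniteness.

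Let $\omega$ be a point of the two-sided Thue–Morse subshift. Take $E^0=\mathbb Z$, with two edges from $n$ to $n+1$ labelled $(\omega_n,0)$ and $(\omega_n,1)$. Each generalised vertex has bounded gaps in $\mathbb Z$, so finitely many of its relative ranges cover $E^0$. Thus there is no nontrivial hereditary saturated ideal. The set $E^0$ is a proper loop, so the algebra is simple and purely infinite. Since $\omega$ is cube-free, there is no repeatable path.
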